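\documentclass[12pt,leqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\var}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\oT}{\overline T}
\newcommand{\oU}{\overline U}
\newcommand{\oW}{\overline W}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\parskip=6pt

\title{On the regularity of Riemannian submersions\thanks{2020 Mathematics Subject Classification 53B20, 53C12, 53C22}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

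\begin{abstract}
We show that a $C^1$ Riemannian submersion between smooth, or real analytic, Riemannian manifolds is itself smooth, or real analytic, as soon as any two points can be joined by a horizontal curve. This applies to all Riemannian submersions from a sphere, whatever its metric.
\end{abstract}

\section{Introduction}

Let $\vp:(X,h)\to(Y,k)$ be a $C^1$ map of Riemannian manifolds of positive, finite dimension. Vectors in $\Ker\vp_*$ are called vertical, and vectors orthogonal to $\Ker\vp_*$ horizontal. If $\vp_*$ takes the horizontal space at each $x$ isometrically onto $T_{\vp(x)}Y$, then $\vp$ is a Riemannian submersion. Following Wilking \cite{W}, the dual leaf of $x$ is the set of points that can be reached from $x$ along piecewise $C^1$ curves with horizontal velocity. We say that $\vp$ is horizontally connected if there is only one dual leaf. The main result of this paper is that such a map is as regular as the metric of $X$.

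\begin{thm}\label{main}
Let $\vp:(X,h)\to(Y,k)$ be a surjective $C^1$ Riemannian submersion between $C^\infty$ Riemannian manifolds. If $\vp$ is horizontally connected, then it is $C^\infty$. If in addition $(X,h)$ is real analytic, then $k$ and $\vp$ are real analytic in a suitable real analytic structure on $Y$.
\end{thm}

From now on smooth will mean $C^\infty$ and analytic will mean real analytic. The theorem assumes nothing about curvature or completeness, and its hypothesis often holds for topological reasons alone.

\begin{cor}\label{spheres}
Let $\vp:(X,h)\to(Y,k)$ be a surjective $C^1$ Riemannian submersion between smooth Riemannian manifolds, with $d$ dimensional fibers. If $X$ is compact and $d$-connected, for instance a homotopy sphere, then $\vp$ is smooth. It is analytic if $h$ is.
\end{cor}

Berestovskii and Guijarro \cite{BG} proved that between complete manifolds the $C^1$ Riemannian submersions are precisely the submetries, that is, the maps that send each ball onto a ball of the same radius. Thus Theorem \ref{main} extends the theorem of Myers and Steenrod \cite{MS} on the smoothness of isometries to maps that lower dimension. Some hypothesis is needed: by \cite{BG} a Riemannian submersion is always $C^{1,1}$, but not always $C^2$. The signed distance from a $C^{1,1}$ hypersurface is a local example. Its dual leaves are the normal geodesics.

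The regularity of the base is understood. Lempert \cite{L} used adapted complex structures to show that $(Y,k)$ is analytic when $(X,h)$ is analytic and $\vp$ is smooth, and he pointed out that $\vp$ may nevertheless fail to be analytic. He asked whether smoothness, too, passes from $h$ to $k$, and Lytchak and Wilking \cite{LW} proved that it does. Smoothness of $\vp$ itself has been obtained under curvature conditions. Wilking \cite{W} proved it for the Sharafutdinov retraction of an open manifold of nonnegative curvature. Lytchak and Wilking proved it when $X$ is compact of nonnegative curvature, complete of positive curvature, or a symmetric space of nonnegative curvature, and also when the fibers have basic mean curvature. In nonnegative curvature their source of smoothness is the abundance of focal points. They showed further that smoothness, once available somewhere, propagates along dual leaves.

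Our point is that along the dual leaves no such source is needed. Theorem \ref{leaves}, the precise form of Theorem \ref{main}, says that the dual leaves of any $C^1$ Riemannian submersion are smooth (or analytic) immersed manifolds, that $\vp$ and $\vp_*$ are smooth (or analytic) along them, and that they form a singular foliation with bi-Lipschitz charts. For submersions this answers the question in \cite[Section 1]{LW} whether dual leaves form a singular foliation. Another question there is whether nonsmooth Riemannian submersions between compact smooth manifolds exist at all. They do, even for analytic metrics on $S^2\times S^2$ of positive Ricci curvature, and the same construction shows that the connectivity in Corollary \ref{spheres} cannot be lowered.

The proof follows a horizontal broken geodesic one segment at a time. Suppose that after $l$ segments the endpoint depends smoothly on the lengths of the segments. To add a segment we need to know that the horizontal space at the endpoint depends smoothly on them as well, although as a function on $X$ it is only Lipschitz. Now the broken geodesics that start within $\var$ of ours also depend smoothly on the lengths, and we know their images in $Y$. This determines $\vp_*$ at the endpoint with an error $O(\var)$. An interpolation argument, or in the analytic case a Noetherian argument, then permits us to let $\var\to0$ without losing regularity.

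Section 2 isolates this step as a lemma about functions of real variables. Section 3 applies it to horizontal geodesics, and Section 4 proves Theorem \ref{main}. Section 5 gives criteria for horizontal connectedness, and shows that the submersions in Corollary \ref{spheres} form a compact, finite dimensional family. The examples are in Section 6.

\section{Tame families}

Throughout, $r$ is either $\infty$ or $\omega$, and $C^\omega$ stands for analytic. A map is $C^{1,1}$ if its differential is locally Lipschitz. We will deal with functions $u(x,t)$ that are $C^r$ in $t$, in a way that is uniform in $x$.

\begin{defn}\label{tame}
Let $\Omega\subset\bR^m\times\bR^l$ be open and $u:\Omega\to\bR^\nu$ continuous.
\begin{itemize}
\item[(a)] $u$ is $\infty$-tame if $u(x,t)$ is smooth in $t$ and each derivative $\partial_t^\alpha u$ is locally bounded on $\Omega$.
\item[(b)] $u$ is $\omega$-tame if each point of $\Omega$ has a neighborhood $U\times T$, with $T$ a cube, of the following kind. There are a compact subset $K$ of a Euclidean space and an analytic map $G$ on a neighborhood of $K\times\oT$ such that for every $x\in U$ we have $u(x,\cdot)=G(p,\cdot)$ on $T$, with some $p\in K$.
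\end{itemize}
\end{defn}

In (b) nothing is required of the dependence of $p$ on $x$. An $\omega$-tame map is $\infty$-tame, and analytic in $t$. By the Arzel\`a--Ascoli theorem, all the derivatives $\partial_t^\alpha u$ of a tame map are continuous on $\Omega$.

Continuous functions of $x$ alone and the coordinates $t_i$ are $r$-tame. A map is $r$-tame if and only if its components are, and remains so if we adjoin new $t$ variables. If $u$ is $r$-tame and $\Phi$ is a $C^r$ map on an open set containing $u(\Omega)$, then $\Phi\circ u$ is $r$-tame. To see this for $r=\omega$, arrange that $\oU\times\oT$ is a compact subset of $\Omega$, and replace $K$ by the closure of the set of those $p$ that actually occur. Then $G(K\times\oT)\subset u(\oU\times\oT)$, so that $\Phi\circ G$ is analytic near $K\times\oT$. Consequently we can speak of $r$-tame maps from open subsets of $X\times\bR^l$, $X$ a manifold, to $C^r$ manifolds.

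\begin{lem}\label{key}
Let $E:\Omega\to\bR^m$ be $r$-tame. Suppose each point of $\Omega$ has a neighborhood $U\times T$ on which, with some constant $L$,
\begin{equation}\label{bilip}
L^{-1}|x-x'|\le|E(x,t)-E(x',t)|\le L|x-x'|.
\end{equation}
Let $F$ be a $C^{1,1}$ function on an open set containing $E(\Omega)$. If $F\circ E$ is $r$-tame, then so is $(dF)\circ E$.
\end{lem}

\begin{proof}[Proof for $r=\infty$]
Given $(x_0,t_0)\in\Omega$, choose a ball $U$ of radius $2\var_0\le1$ about $x_0$ and a cube $T$ about $t_0$ so that $\oU\times\oT\subset\Omega$, (\ref{bilip}) holds, and $E(U\times T)$ lies in a ball on which $F$ and $dF$ are Lipschitz. Write $\|\ \|_j$ for the $C^j$ norm on $\oT$. We will use the interpolation inequality (see e.g.\ \cite[Appendix A]{H})
\begin{equation}\label{interp}
\|v\|_j\le C_{j,J}\|v\|_0^{1-j/J}\|v\|_J^{j/J},\qquad 0\le j<J.
\end{equation}
Let $\mathbb B\subset\bR^m$ be the unit ball. For $|x-x_0|<\var_0$, $0<\var\le\var_0$ and $z\in\mathbb B$ put
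\begin{equation}\label{quot}
a(t)=\frac{E(x+\var z,t)-E(x,t)}{\var},\qquad
b(t)=\frac{F(E(x+\var z,t))-F(E(x,t))}{\var},
\end{equation}
and $\lambda(t)=dF(E(x,t))$. We regard $a$ as a column and $\lambda$ as a row vector. The constants below will not depend on $x,\var,z$.

By (\ref{bilip}), $\|a\|_0+\|b\|_0\le C$, and by tameness $\|a\|_J+\|b\|_J\le C_J/\var$ for every $J$. Taking $J$ large in (\ref{interp}) we obtain
\begin{equation}\label{loss}
\|a\|_j+\|b\|_j\le C_{j,\delta}\,\var^{-\delta}\qquad\text{for all $j$ and all $\delta>0$.}
\end{equation}
Since $dF$ is Lipschitz,
\begin{equation}\label{taylor}
\|b-\lambda a\|_0\le C\var.
\end{equation}

We solve (\ref{taylor}) for $\lambda$ by least squares. Let
\[
A_\var(t)=\int_{\mathbb B}a(t)a(t)^{\mathsf T}\,dz,\qquad B_\var(t)=\int_{\mathbb B}b(t)a(t)^{\mathsf T}\,dz.
\]
For fixed $t$, $z\mapsto a(t)$ is an $L$-bi-Lipschitz map of $\mathbb B$ into the ball of radius $L$. Hence, if $\zeta$ is a unit vector, the set of $z$ where $|\zeta^{\mathsf T}a(t)|\le\eta$ has measure at most $2\eta(2L)^{m-1}L^m$. With a suitable $\eta=\eta(m,L)>0$ this is less than half of the measure $|\mathbb B|$, and then $\zeta^{\mathsf T}A_\var\zeta\ge\eta^2|\mathbb B|/2$. Thus $\|A_\var^{-1}\|_0\le C$. By (\ref{taylor}), $\lambda_\var=B_\var A_\var^{-1}$ satisfies
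\begin{equation}\label{approx}
\|\lambda_\var-\lambda\|_0\le C\var.
\end{equation}

A derivative of $\lambda_\var$ of order at most $j$ is a sum of products, each made up of factors $A_\var^{-1}$ and of at most $j+1$ derivatives of $A_\var,B_\var$ of orders between $0$ and $j$. So (\ref{loss}), with $\delta=1/(4j+4)$, gives $\|\lambda_\var\|_j\le C_j\var^{-1/2}$ for every $j$. We now apply (\ref{interp}) a second time, with $J=2j$:
\[
\|\lambda_{\var/2}-\lambda_\var\|_j\le C_j\,\var^{1/2}\var^{-1/4}=C_j\,\var^{1/4}.
\]
It follows that along the sequence $\var=2^{-i}\var_0$ the functions $\lambda_\var$ converge in every $C^j$ norm. By (\ref{approx}) the limit is $\lambda$. Therefore $\lambda$ is smooth and $\|\lambda\|_j\le C_j$, independently of $x$.
\end{proof}

For later use we record that these bounds depend only on $U,T,L$, on the Lipschitz constants of $F$ and $dF$, and on bounds for the $t$-derivatives of $E$ and $F\circ E$.

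In the analytic case we cannot afford the factor $\var^{-\delta}$ in (\ref{loss}). The next lemma removes it. Its proof uses the ideal of Taylor coefficients of an analytic family, a device that goes back to Bautin; compare \cite{FY}.

\begin{lem}\label{bautin}
Let $K$ be a compact subset of a Euclidean space, $T\subset\bR^l$ a cube about $0$, $G$ an analytic map on a neighborhood of $K\times\oT$, and $M>0$. There are a cube $T'\subset T$ about $0$, a compact set $K'$ and an analytic map $G'$ on a neighborhood of $K'\times\oT{}'$ with the following property. If $p,p'\in K$, $\mu\in\bR$, and
\[
v=\mu\big(G(p,\cdot)-G(p',\cdot)\big)
\]
satisfies $|v|\le M$ on $T$, then $v=G'(p'',\cdot)$ on $T'$ with some $p''\in K'$.
\end{lem}

\begin{proof}
We may assume that $G$ is scalar valued. Write $q=(p,p')$, and
\[
\Gamma(q,t)=G(p,t)-G(p',t),\qquad c_\alpha(q)=\partial_t^\alpha\Gamma(q,0)/\alpha!.
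\]
Fix $q_0\in K\times K$. The ring of analytic germs at $(q_0,0)$ is local and Noetherian, so the ideal $\mathfrak c$ that the $c_\alpha$ generate in it is generated by those with $\alpha$ in a finite nonempty set $I$. If $\mathfrak m$ is the maximal ideal, Taylor's formula gives $\Gamma\in\mathfrak c+\mathfrak m^j$ for all $j$. By Krull's intersection theorem $\Gamma\in\mathfrak c$. Hence there are a closed ball $Q$ about $q_0$, a cube $T_0\subset T$ about $0$, and analytic functions $\Gamma_\alpha$ such that
\begin{equation}\label{ideal}
\Gamma(q,t)=\sum_{\alpha\in I}c_\alpha(q)\Gamma_\alpha(q,t)\qquad\text{near }Q\times\oT_0.
\end{equation}

Let $c(q)=\max_{\alpha\in I}|c_\alpha(q)|$. We claim that $c(q)\le C\sup_{T_0}|\Gamma(q,\cdot)|$ for $q\in Q$. Otherwise there would be $q_i\in Q$ with $c(q_i)>0$ and $\Gamma(q_i,\cdot)/c(q_i)\to0$ on $T_0$. By (\ref{ideal}), a subsequence of these functions converges together with all derivatives. Their Taylor coefficients $c_\alpha(q_i)/c(q_i)$ then tend to $0$, contrary to the definition of $c$.

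Consequently, if $(p,p')\in Q$, a function $v$ as in the lemma is of the form $\sum_{\alpha\in I}\beta_\alpha\Gamma_\alpha(q,\cdot)$ on $T_0$, where $q\in Q$ and $|\beta_\alpha|\le CM$. This is an analytic family whose parameter $(q,\beta)$ varies in a compact set. Cover $K\times K$ by finitely many balls $Q$. For $K'$ take the union of disjoint copies of the parameter sets, placed in one Euclidean space, and for $T'$ the smallest of the cubes $T_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key} for $r=\omega$]
We work near a point $(x_0,0)$. Choose $U$ and $T$ as in the smooth case, and so small that on $U\times T$ the map $(E,F\circ E)$ is represented by some $G$ as in Definition \ref{tame}(b). The quotients $(a,b)$ of (\ref{quot}) are bounded on $T$ by a constant $M$. By Lemma \ref{bautin}, on $T'$ they all belong to a single family $G'(p,\cdot)$, $p\in K'$.

Suppose $E(\cdot,0)$ is differentiable at $x\in U$. In (\ref{quot}) let $z$ be the $i$'th coordinate vector, and let $\var\to0$ along a sequence for which the corresponding parameters converge in $K'$. We obtain limits $(a_i,b_i)=G'(p_i,\cdot)$, and $b_i=\lambda a_i$ on $T'$. Let $P=(p_1,\dots,p_m)$. The matrix $A(P,t)$ with columns $a_i(t)$ and the row $B(P,t)$ with entries $b_i(t)$ are analytic functions near $(K')^m\times\oT{}'$. For our $P$, the matrix $A(P,0)$ is the differential of $E(\cdot,0)$ at $x$. So by (\ref{bilip}), $P$ belongs to the compact set
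\[
K''=\{P\in(K')^m:|\det A(P,0)|\ge L^{-m}\}.
\]
If $T''\subset T'$ is a small enough cube about $0$, then $G''=BA^{-1}$ is analytic near $K''\times\oT{}''$, and
\[
dF(E(x,t))=G''(P,t),\qquad t\in T''.
\]
Here $K'',T'',G''$ do not depend on $x$. By Rademacher's theorem the points $x$ that we have considered are dense in $U$. Since $(dF)\circ E$ is continuous and $K''$ is compact, such a representation holds for every $x\in U$.
\end{proof}

\section{Horizontal geodesics}

For the rest of the paper $\vp:(X,h)\to(Y,k)$ is a $C^1$ Riemannian submersion between smooth Riemannian manifolds of dimensions $m$ and $n$, and $H\subset TX$ is the horizontal bundle. We denote the local flow of a locally Lipschitz vector field $\xi$ by $e^{s\xi}$.

By a distance function on $Y$ we mean a smooth function $f$ on an open subset such that $|\nabla f|\equiv1$. Any unit vector in $TY$ is the gradient of one, namely of the signed distance from a small hypersurface perpendicular to the vector. If $(Y,k)$ is analytic, $f$ can be chosen analytic. The following facts are known, see \cite{BG}. We include the short argument.

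\begin{lem}\label{basic}
The map $\vp$ is $C^{1,1}$. If $f$ is a distance function on $Y$ and $\xi=\nabla(f\circ\vp)$, then
\begin{equation}\label{flow}
e^{s\xi}x=\exp_x s\xi(x),\qquad \vp(e^{s\xi}x)=e^{s\nabla f}\vp(x)
\end{equation}
wherever $e^{s\xi}x$ is defined. A geodesic that is horizontal at one time is always horizontal, and projects to a geodesic.
\end{lem}

\begin{proof}
The function $F=f\circ\vp$ is $C^1$, and its gradient $\xi$ is the horizontal lift of $\nabla f$. So $|\xi|=1$, and $F$ is $1$-Lipschitz on small convex balls. Through any point $x$ there is an integral curve $\gamma$ of the continuous field $\xi$, with $\gamma(0)=x$. It has unit speed and $F$ increases along it at unit rate, hence it is locally minimizing. Thus $\gamma(s)=\exp_xs\xi(x)$. For a small $\delta>0$ and $x'$ near $x$,
\[
F(x)+\delta-\operatorname{dist}(x',\gamma(\delta))\le F(x')\le F(x)-\delta+\operatorname{dist}(x',\gamma(-\delta)),
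\]
with equality at $x'=x$. The two bounds are smooth functions of $x'$ near $x$, and their second derivatives are bounded locally uniformly in $x$. In coordinates, therefore, $F$ differs from its first order Taylor polynomial at $x$ by at most $C|x'-x|^2$. Comparing the Taylor polynomials at $x$ and $x'$ on a ball of radius $|x-x'|$ shows that $dF$ is locally Lipschitz. As distance functions provide local coordinates on $Y$, $\vp$ is $C^{1,1}$, and (\ref{flow}) follows.

Any horizontal unit vector is a value of some $\xi$. So the set of times at which a geodesic is horizontal is open, and it is obviously closed. The projection of a horizontal unit speed geodesic is locally an integral curve of some $\nabla f$, hence a geodesic.
\end{proof}

Our first use of Lemma \ref{key} is to obtain Lempert's theorem \cite{L} for submersions that are only $C^1$. As in \cite{LW}, we look at $k$ in normal coordinates.

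\begin{prop}\label{base}
If $(X,h)$ is analytic and $\vp$ is surjective, then $k$ is analytic in an analytic structure compatible with the smooth structure of $Y$.
\end{prop}

\begin{proof}
Use normal coordinates to identify a neighborhood of a given point of $Y$ with a neighborhood of $0\in\bR^n$. Let $\sigma(s)$, $s$ near $0\in\bR^{m-n}$, be a $C^1$ parametrization of a piece of $\vp^{-1}(0)$, and let $\ell_s:\bR^n\to H_{\sigma(s)}$ be the horizontal lift. The map $\Phi(s,v)=\exp\ell_sv$ is Lipschitz near $(0,0)$, and $\vp(\Phi(s,v))=v$. It has a Lipschitz left inverse. Indeed, from $x=\Phi(s,v)$ we recover $v=\vp(x)$, and then $\sigma(s)$ as the exponential of the horizontal lift at $x$ of $-v\in T_vY$.

Hence $E((s,v),t)=\Phi(s,v+t)$ satisfies (\ref{bilip}) in the variables $(s,v)$. It is $\omega$-tame because $\exp$ is analytic, and so is $\vp\circ E=v+t$. By Lemma \ref{key}, in analytic coordinates on $X$ the Jacobian matrix of $\vp$ at $\Phi(0,t)$ is an analytic function of $t$. So, then, is
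\[
k^{ij}(t)=h(\nabla\vp^i,\nabla\vp^j)\big(\Phi(0,t)\big).
\]
Thus $Y$ is covered by smooth charts in which $k$ is analytic. The transition maps are isometries between analytic metrics. They commute with the exponential maps, and so are analytic.
\end{proof}

Suppose now that both $(X,h)$ and $(Y,k)$ are $C^r$. Given $C^r$ distance functions $f_1,\dots,f_l$, let $\xi_i=\nabla(f_i\circ\vp)$. We call the map
\[
W(x,t)=e^{t_l\xi_l}\cdots e^{t_1\xi_1}x,
\]
defined on an open subset of $X\times\bR^l$, a word of length $l$. By (\ref{flow}), $W(x,t)$ is the endpoint of a horizontal broken geodesic from $x$, and
\begin{equation}\label{cover}
\vp(W(x,t))=\oW(\vp(x),t),\qquad\text{where}\quad\oW(y,t)=e^{t_l\nabla f_l}\cdots e^{t_1\nabla f_1}y
\end{equation}
is a $C^r$ map. Words are locally Lipschitz. The inverse of $W(\cdot,t)$ is given by the reversed word, with the signs of the $t_i$ changed. Hence in local coordinates words satisfy (\ref{bilip}).

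\begin{thm}\label{words}
Every word is $r$-tame, and so is the map that associates with $(x,t)$ the $1$-jet of $\vp$ at $W(x,t)$.
\end{thm}

\begin{proof}
By (\ref{cover}), $\vp\circ W$ is always $r$-tame. So if $W$ is $r$-tame, Lemma \ref{key}, applied in coordinates to the components of $\vp$, shows that the $1$-jet of $\vp$ at $W(x,t)$ is $r$-tame.

We now argue by induction on the length. The word of length $0$ is the identity, which is tame. Suppose $W$ is $r$-tame, and let $\xi=\nabla(f\circ\vp)$ with a $C^r$ distance function $f$. The vector $\xi(W(x,t))\in TX$ is a $C^r$ function of the $1$-jet of $\vp$ at $W(x,t)$, hence it is $r$-tame. By (\ref{flow}),
\[
e^{s\xi}W(x,t)=\exp\big(s\,\xi(W(x,t))\big),
\]
which is then an $r$-tame function of $(x,(t,s))$.
\end{proof}

\section{Dual leaves}

Here is the precise form of Theorem \ref{main}.

\begin{thm}\label{leaves}
Let $r=\infty$ or $\omega$, let $\vp:(X,h)\to(Y,k)$ be a $C^1$ Riemannian submersion between $C^r$ Riemannian manifolds, and let $D$ be a dual leaf.
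\begin{itemize}
\item[(a)] $D$ has the structure of a connected, second countable $C^r$ manifold, of some dimension $\rho$, for which the inclusion in $X$ is a $C^r$ immersion.
\item[(b)] $\vp|D$ is a $C^r$ submersion, the $1$-jet of $\vp$ is $C^r$ along $D$, and $H|D$ is a $C^r$ subbundle of $TD$.
\item[(c)] For any $x_0\in D$ there is a bi-Lipschitz map $\Psi$ from a product of balls about $0$ in $\bR^\rho$ and $\bR^{m-\rho}$ onto a neighborhood of $x_0$ in $X$, with the following properties. Each $\Psi(\cdot,w)$ is a $C^r$ embedding whose image lies in a single dual leaf, and $\Psi(\cdot,0)$ parametrizes a neighborhood of $x_0$ in $D$.
\end{itemize}
\end{thm}

\begin{proof}
We adapt the proof of the orbit theorem of Stefan and Sussmann \cite{St,Su}. Our flows are only Lipschitz, but by Theorem \ref{words} their compositions are $C^r$ in the time variables, and this will suffice.

By the orbit of $x$ we mean the set of all points $W(x,t)$, with $W$ any word. The orbits partition $X$. We first prove (a) and (b) for an orbit $D$, and then show that orbits and dual leaves are the same.

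Let $\rho$ be the largest rank attained by the $C^r$ maps $W(x,\cdot)$, $x\in D$. A plaque is a $C^r$ embedding into $X$ of an open ball in $\bR^\rho$, of the form
\[
\pi(a)=W(x,\iota(a)),
\]
where $W$ is a word, $x\in D$, and $\iota$ is an affine map. Plaques exist by the definition of $\rho$. Suppose $\pi$ is one, and $V$ is a word such that $V(\pi(a_0),s)$ is defined. Near $a_0$ the map $a\mapsto V(\pi(a),s)$ is again of the above form, hence $C^r$. It is also bi-Lipschitz, hence an immersion. Therefore a plaque passes through every point of $D$.

By a displacement at $x$ we mean a family of maps $V_b=V(\cdot,j(b))$, with $V$ a word and $j$ affine, such that $V_0$ is the identity near $x$. We claim that if $\pi$ is a plaque and $V_b$ is a displacement at $\pi(a_0)$, then
\begin{equation}\label{stay}
V_b(\pi(a))=\pi(\theta(a,b))\qquad\text{for $(a,b)$ near $(a_0,0)$,}
\end{equation}
with a $C^r$ map $\theta$. Indeed, the left hand side is the value of a word at a fixed point of $D$, with times that are affine in $(a,b)$. So it is a $C^r$ map of rank at most $\rho$. Since it reduces to $\pi(a)$ when $b=0$, its rank is exactly $\rho$ near $(a_0,0)$, and (\ref{stay}) follows from the constant rank theorem.

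Now let $\pi'(b)=W(x,\iota(b))$ be another plaque, with $\pi'(b_0)=\pi(a_0)$. Then
\begin{equation}\label{disp}
V_b=W(\cdot,\iota(b_0+b))\circ W(\cdot,\iota(b_0))^{-1}
\end{equation}
is a displacement at $\pi'(b_0)$, and $\pi'(b_0+b)=V_b(\pi(a_0))=\pi(\theta(a_0,b))$ for small $b$. Thus plaques overlap in open sets, with $C^r$ transition maps. They make $D$ a $C^r$ manifold, injectively immersed in $X$ and hence Hausdorff. Applying (\ref{stay}) to $V_b=e^{b\xi}$, where $\xi=\nabla(f\circ\vp)$, we see that the flow lines of $\xi$ are $C^r$ curves in $D$. So $D$ is connected and $H|D\subset TD$. As a connected manifold that carries a Riemannian metric, $D$ is second countable. By Theorem \ref{words} the $1$-jet of $\vp$ is $C^r$ along each plaque. This proves (a) and (b) for orbits.

Clearly each orbit is contained in a dual leaf. Conversely, let $c$ be a horizontal $C^1$ curve, with $c(s_0)\in D$. Near $c(s_0)$ choose a frame of $H$ consisting of fields $\xi_i=\nabla(f_i\circ\vp)$. Then $\dot c=\sum u_i(s)\xi_i(c)$, with continuous $u_i$. This differential equation has a solution in $D$ through $c(s_0)$, because the $\xi_i$ restrict to $C^r$ vector fields on $D$. Its solutions in $X$ are unique, because the $\xi_i$ are Lipschitz. Thus $c(s)\in D$ for $s$ near $s_0$. The orbit of $c(s)$ is therefore locally constant, and so constant. Hence orbits are dual leaves.

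It remains to prove (c). Use coordinates on $X$ centered at $x_0$. Take a plaque $\pi'$ with $\pi'(0)=x_0$, and define $V_b$ by (\ref{disp}) with $b_0=0$. Let $\Lambda$ be the differential of $\pi'$ at $0$, and identify $\bR^{m-\rho}$ with a linear complement of its range. For small $b$, and small $w$ in this complement, put $\Psi(b,w)=V_b(w)$. This map is Lipschitz, it is $C^r$ in $b$, its value lies in the dual leaf of $w$, and $\Psi(\cdot,0)=\pi'$.

The expression $V_b^{-1}V_{b'}(x)$ is a word with times affine in $(b,b')$, and it equals $x$ when $b=b'$. By tameness its derivative with respect to $b'$ is continuous in $(x,b,b')$, and at $(x_0,0,0)$ this derivative is $\Lambda$. Given $\eta>0$, for small enough $b,b',w,w'$ we therefore have
\[
|V_b^{-1}\Psi(b',w')-V_b^{-1}\Psi(b,w)|=|V_b^{-1}V_{b'}(w')-w|\ge|w'-w+\Lambda(b'-b)|-\eta|b'-b|.
\]
If $\eta$ is small, this is at least a positive constant times $|w'-w|+|b'-b|$. Since the $V_b^{-1}$ are uniformly Lipschitz, $\Psi$ is bi-Lipschitz. In particular each $\Psi(\cdot,w)$ is an embedding, and by invariance of domain the image of $\Psi$ is open.
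\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=\omega$ if $(X,h)$ is analytic and $r=\infty$ otherwise. By Proposition \ref{base} we may assume that $(Y,k)$ is $C^r$ as well. The only dual leaf $D$ is a second countable manifold that is immersed onto $X$. Its dimension must be $m$, for otherwise its image would have measure zero. So the inclusion $D\to X$ is a $C^r$ diffeomorphism, and $\vp$ is $C^r$ by Theorem \ref{leaves}(b).
\end{proof}

\section{Horizontal connectedness}

\begin{thm}\label{criteria}
Suppose $(X,h)$ is connected and complete. Each of the following conditions implies that $\vp$ is horizontally connected.
\begin{itemize}
\item[(a)] Some nonempty fiber $Z$ is compact, and its inclusion in $X$ is null homotopic.
\item[(b)] Some fiber $Z$ is homeomorphic to a sphere, and $\pi_j(Z)\to\pi_j(X)$ fails to be injective for some $j\ge1$.
\item[(c)] Every plane spanned by a horizontal and a vertical vector has positive curvature.
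\end{itemize}
\end{thm}

A compact $C^1$ manifold of dimension $d$ can be triangulated, so any map from it to a $d$-connected space is null homotopic. Hence (a) and Theorem \ref{main} give Corollary \ref{spheres}. Condition (b) holds, for example, for sphere bundles over spheres that have no section, and for fibrations of $\mathbb{CP}^N$, $N\ge2$, by $2$-spheres. For smooth submersions from manifolds of positive curvature, (c) is due to Wilking \cite[Theorem 1]{W}. The computation below is a variational form of his transversal Jacobi equation, which Theorem \ref{leaves} makes available for $C^1$ submersions.

\begin{proof}
(a), (b). In both cases there are a compact manifold $S$ and a map $g:S\to Z$ that is null homotopic in $X$, while every map homotopic to $g$ in $Z$ is surjective. In (a) take the identity of $Z$ and use the degree mod $2$. In (b) take a nontrivial element of the kernel, and note that a sphere minus a point is contractible.

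If $y$ is close to $\vp(x)$, let $\tau(x,y)$ be the endpoint of the horizontal geodesic from $x$ that projects to the short geodesic from $\vp(x)$ to $y$. The map $\tau$ is continuous, $\tau(x,y)$ lies over $y$ and in the dual leaf of $x$, and $\tau(x,\vp(x))=x$. Given any $x_0\in X$, choose a homotopy $\Theta:S\times[0,1]\to X$ from the constant $x_0$ to $g$. Fix a large $N$. For $(p,s)\in S\times[0,1]$ define
\[
z_0=\Theta(p,s),\qquad z_i=\tau\Big(z_{i-1},\,\vp\,\Theta\big(p,s+i(1-s)/N\big)\Big),\quad i=1,\dots,N.
\]
Then $g_s(p)=z_N$ is a homotopy of maps $S\to Z$, and $g_1=g$. So $g_0$ is surjective. But the image of $g_0$ lies in the dual leaf of $x_0$. Thus all dual leaves contain $Z$, and they coincide.

(c). It suffices to show that each dual leaf $D$ is open. Suppose $\dim D<m$. Let $\gamma:\bR\to D$ be a horizontal unit speed geodesic, and let $e$ be a unit field along $\gamma$ that is normal to $D$ and parallel for the normal connection. Since $H|D\subset TD$, $e$ is vertical. So the curvature $K(t)$ of the plane spanned by $\dot\gamma(t)$ and $e(t)$ is positive.

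Let $V=\chi e$, where $\chi$ is a smooth function supported in $(-R,R)$. Horizontal geodesics stay in $D$, so the second fundamental form $\II$ of $D$ vanishes on $H\times H$. Hence the field $w$ along $\gamma$, tangent to $D$, that is defined by $h(w,\cdot)=h(\II(\dot\gamma,\cdot),V)$ is vertical. By Theorem \ref{leaves}(b) we can solve an ordinary differential equation in $D$ to obtain a smooth variation $b_\var:[-R,R]\to D$ of $\gamma$, such that $\vp\circ b_\var=\vp\circ\gamma$ and the vertical part of $\dot b_\var$ is $2\var w+O(\var^2)$. The horizontal part of $\dot b_\var$ is then a unit vector. Extend $V$ smoothly to fields $V_\var$ along $b_\var$ that are normal to $D$ and vanish at $\pm R$, and put $c_\var=\exp\var V_\var$. The Jacobi equation along $s\mapsto\exp sV_\var$ gives
\begin{equation}\label{second}
\begin{aligned}
|\dot c_\var|^2&=|\dot b_\var|^2-2\var h\big(\II(\dot b_\var,\dot b_\var),V_\var\big)+\var^2\big(|\nabla_tV|^2-K\chi^2\big)+O(\var^3)\\
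&=1+4\var^2|w|^2-8\var^2|w|^2+\var^2\big(|w|^2+\dot\chi^2-K\chi^2\big)+O(\var^3).
\end{aligned}
\end{equation}

On the other hand, $V_\var$ is vertical and $\vp$ is $C^{1,1}$, so $\vp\circ c_\var$ is within $O(\var^2)$ of the geodesic $\vp\circ\gamma$, and it has the same endpoints. Fix a fine subdivision of $[-R,R]$. The energy of the corresponding broken geodesics in $Y$ is a smooth function of the interior vertices, and is critical at $\vp\circ\gamma$. Hence
\[
\int_{-R}^R|\dot c_\var|^2\,dt\ge\int_{-R}^R|\vp_*\dot c_\var|^2\,dt\ge2R-O(\var^4).
\]
Comparing with (\ref{second}) we find $\int\dot\chi^2\ge\int K\chi^2$. But if $\chi(t)=\chi_0(t/R)$, with $\chi_0=1$ near $0$, then as $R\to\infty$ the left hand side tends to $0$ and the right hand side does not. This contradiction completes the proof.
\end{proof}

Myers and Steenrod also proved that the isometries of a manifold depend on finitely many parameters. Kapovitch and Lytchak ask in \cite[Section 1.3]{KL} how large the set of transnormal submetries from a given compact manifold onto a given space can be. For the submersions of Corollary \ref{spheres} the answer is the same as for isometries.

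\begin{thm}\label{finite}
Let $(X,h)$ and $(Y,k)$ be compact connected smooth Riemannian manifolds, with $X$ $(m-n)$-connected, and let $x_0\in X$. The set $\cR$ of Riemannian submersions $X\to Y$ is compact in the $C^\infty$ topology. For some $l$, taking the $l$-jet at $x_0$ maps $\cR$ homeomorphically onto a subset of the finite dimensional manifold of such jets.
\end{thm}

\begin{proof}
The maps in $\cR$ are $1$-Lipschitz, and the proof of Lemma \ref{basic} bounds their $C^{1,1}$ norms uniformly. So $\cR$ is compact in the $C^1$ topology. Suppose $\vp_i\to\vp$ in this topology, and let $x\in X$. Choose a plaque $\pi(a)=W(x_1,\iota(a))$ of $\vp$ with $\pi(0)=x$. By Theorem \ref{criteria} it has dimension $m$. The distance functions that define $W$ also define words $W_i$ and maps $\pi_i$ for $\vp_i$. The $W_i$ converge to $W$ locally uniformly, and locally they satisfy (\ref{bilip}) with a common $L$. By the remark after the smooth case of Lemma \ref{key}, the bounds in each step of the proof of Theorem \ref{words} are then uniform for large $i$. Hence $\pi_i\to\pi$ in $C^\infty$ near $0$. By (\ref{cover}), $\vp_i\circ\pi_i\to\vp\circ\pi$ in $C^\infty$ as well. The inverse function theorem now gives $\vp_i\to\vp$ in $C^\infty$ near $x$. This proves compactness.

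For each $\vp\in\cR$ there is a word $W$ such that $W(x_0,\cdot)$ has rank $m$ somewhere. The same distance functions will serve for all maps in $\cR$ that are near $\vp$. By compactness, words of length at most some $l$ suffice for all of $\cR$.

Suppose $\vp,\psi\in\cR$ agree to order $j+1$ at a point $x$. By the first formula in (\ref{flow}), the time $s$ maps of $\xi=\nabla(f\circ\vp)$ and of $\nabla(f\circ\psi)$ agree to order $j$ at $x$. By the second, $\vp$ and $\psi$ agree to order $j$ at $e^{s\xi}x$. So if $\vp$ and $\psi$ have the same $l$-jet at $x_0$, they agree on the image of $W(x_0,\cdot)$, which has an interior point. There they agree to infinite order. By the same argument they then agree on the whole dual leaf, which is $X$. Thus the $l$-jet at $x_0$ is a continuous injection of the compact space $\cR$.
\end{proof}

\section{Nonsmooth submersions}

We finish with compact examples that show the limits of the above results. Let $(Y,k)$ be the unit sphere $S^n$, $n\ge2$. Let $R_\theta$ be the rotation by angle $\theta$ in a coordinate plane, and $\kappa$ its Killing field, so that $|\kappa|\le1$. Let $(S,g)$ be a compact analytic Riemannian manifold, and $u:S\to\bR/2\pi\bZ$ a $C^1$ map such that $|du|^2$ is analytic and less than $1$. Define an analytic metric $h$ on $X=S\times Y$ by prescribing the lengths of covectors:
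\begin{equation}\label{cometric}
|(\alpha,\beta)|_h^2=|\alpha|_g^2+|\beta|_k^2-|du|^2\beta(\kappa)^2.
\end{equation}
Then $\vp(p,q)=R_{u(p)}q$ is a Riemannian submersion. Indeed, if $\eta\in T^*_{\vp(p,q)}Y$ and $\beta=R_{u(p)}^*\eta$, then $\vp^*\eta=(\beta(\kappa)du,\beta)$, and by (\ref{cometric}) $|\vp^*\eta|_h=|\beta|_k=|\eta|_k$. If $u$ is not $C^2$, neither is $\vp$.

\begin{example}
Let $S=S^d\subset\bR^{d+1}$, $d\ge1$, and $u(p)=\var p_1|p_1|$, where $0<\var<1$. Then $|du|^2=4\var^2p_1^2(1-p_1^2)$ is analytic. We obtain a Riemannian submersion $S^d\times S^n\to S^n$ between analytic metrics that is not $C^2$. For $n\ge d$ the total space is $(d-1)$-connected, so the connectivity in Corollary \ref{spheres} is optimal for every $d\ge1$. As $\var\to0$, $h$ tends smoothly to the product of the round metrics. For $d\ge2$ and small $\var$ it therefore has positive Ricci curvature, and its sectional curvature is as close to nonnegative as we wish.
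\end{example}

\begin{example}
Let $S=\bR/4\pi\bZ$, with arc length $s$, and $u'(s)=(\pi/4)|\sin(s/4)|$. The integral of $u'$ over $S$ is $2\pi$, so $u$ is well defined, and $u'^2$ is analytic. Along the horizontal lift of a curve $c$ in $Y$ we have $\dot s=u'(s)\,k(\kappa,\dot c)$. Hence $\{0\}\times Y$ is a dual leaf. Away from it a primitive of $1/u'$, which maps $(0,4\pi)$ bijectively onto $\bR$, changes along the lift by $\int_ck(\kappa,\cdot)$. The form $k(\kappa,\cdot)$ is not closed, so on curves with given endpoints this integral takes all real values. Thus the complement of $\{0\}\times Y$ is a single dual leaf. It is open and dense, and still $\vp$ is not $C^2$.
\end{example}

Theorem \ref{leaves} does not require completeness. It therefore applies to the regular part of an arbitrary submetry from a smooth Riemannian manifold, which by \cite{KL,LW} is a $C^{1,1}$ Riemannian submersion onto a smooth manifold. For a transnormal submetry with singular fibers, however, horizontal curves may also turn at singular points, and the dual leaves can be larger than those of the regular part. Whether these larger leaves are always smooth we leave open.

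\end{document}
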